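# Egyptian fractions in a residue class: at least $\exp(2^{k/2-o(k)})$ representations with $k$ terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $k$, we show that $1$ has at least $\exp(2^{k/2-O(k^{3/4})})$ representations as a sum of $k$ distinct unit fractions with odd denominators. This improves Elsholtz's bound $\exp(\exp(ck/\log k))$ and determines the order of the double logarithm of the count. The same bound holds for every positive rational and every residue class of denominators, subject only to the necessary congruence conditions. It is also new for unrestricted denominators, where the best previous exponent was $k/16$ in place of $k/2$. The proof shows that every $a/b\in(0,1)$ is a sum of at most $(2+o(1))\log_2\log_2 b$ distinct unit fractions, improving the constant $16$.

## 1. Introduction

Write $\lg=\log_2$. A *$k$-term representation* of $\rho$ is a set of $k$ distinct positive integers, called its denominators, whose reciprocals sum to $\rho$. We use the following notation.

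- $F(k)$ is the number of $k$-term representations of $1$.
- $S_P(k)$ is the number of these in which all denominators are $\equiv\pm1\pmod P$. Thus $S_2(k)$ counts representations with odd denominators.
- $\mu(k)$ is the least integer $\ge2$ that occurs in no $k$-term representation of $1$.
- $N(b)$ is the least $k$ such that every $a/b\in(0,1)$ has a representation with at most $k$ terms.

### Previous results

Konyagin [9] proved $\lg\lg F(k)\gg k/\log k$. Improving on Chen, Elsholtz and Jiang [3], Elsholtz [5] proved
$$\lg\lg S_P(k)\gg_P \frac{k}{\log k}$$
for squarefree $P$ and large $k$, with $k$ odd if $P$ is even. To my knowledge this is still the best bound for $S_P(k)$.

For unrestricted denominators, a paper released by OpenAI in October 2026 [10] proved
$$N(b)\ll\log\log b,\qquad \log\log F(k)\gg k,\qquad \log\log \mu(k)\gg k .$$
Earlier bounds for $N(b)$ and $\mu(k)$ include those of Vose [11] and of van Doorn and Tang [4]. Bloom and van Doorn [1] simplified the proofs in [10] and examined the constants. Their proof gives $N(b)\le(61+o(1))\lg\lg b$, and they sketch refinements giving $N(b)\le(16+o(1))\lg\lg b$. As they note, the latter yields the lower bound $(1/16-o(1))k$ for both $\lg\lg F(k)$ and $\lg\lg\mu(k)$. Their argument does not control the residue classes of the denominators.

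In the other direction, $\lg\lg F(k)\le k+O(1)$, with the sharpest bound due to Elsholtz and Planitzer [6]. Also $\mu(k)\le kF(k)+2$ and $N(b)\ge(1-o(1))\lg\lg b$; see [1, 7].

### New results

For a rational $\rho$ and an integer $k$, the notation $\rho\equiv k\pmod m$ means that $\rho=a/b$ with $\gcd(b,m)=1$ and $a\equiv kb\pmod m$.

**Theorem 1.** *Fix a rational $\rho>0$ and integers $1\le c\le q$, and put $m=q/\gcd(c,q)$. Let $G(k)$ be the number of $k$-term representations of $\rho$ with all denominators $\equiv c\pmod q$. Then $G(k)=0$ unless $c\rho\equiv k\pmod m$. For all large $k$ satisfying this congruence,*
$$\frac k2-O_{\rho,q}(k^{3/4})\ \le\ \lg\lg G(k)\ \le\ k+O_\rho(\log\log k).$$

The upper bound is elementary. The lower bound is the new result.

**Corollary 2.** *Let $P\ge2$ be any integer. For all large $k$, with $k$ odd if $P$ is even,*
$$\lg\lg S_P(k)\ge \frac k2-O_P(k^{3/4}).$$
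*In particular, $\log\log S_P(k)\asymp k$ for these $k$.*

Both follow from a uniform existence theorem.

**Theorem 3.** *Let $m,R\ge1$ be integers. There are positive constants $C,k_0$, depending only on $m$ and $R$, with the following property. Let $k\ge k_0$ and put*
$$\lambda=\frac k2-Ck^{3/4},\qquad X=X_k=2^{2^{\lambda}} .$$
*Let $a,b,f$ be positive integers with*
$$a/b\le R,\qquad b,f\le X,\qquad \gcd(b,m)=1,\qquad a\equiv kb\pmod m .$$
*Then $a/b$ has a $k$-term representation whose denominators are all $\equiv1\pmod m$ and all different from $f$.*

**Corollary 4.** *Fix $m\ge1$.*

1. *For large $b$ coprime to $m$, every $a/b\in(0,1)$ has a representation with at most $2\lg\lg b+O_m((\lg\lg b)^{3/4})$ terms and all denominators $\equiv1\pmod m$.*
2. *For large $k\equiv1\pmod m$, every integer $f>1$ with $f\equiv 1\pmod m$ and $\lg\lg f\le k/2-C_mk^{3/4}$ occurs in a $k$-term representation of $1$ with all denominators $\equiv1\pmod m$. Here $C_m$ depends only on $m$.*

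The table compares these results with the earlier ones.

| Quantity | Previous best | This paper | Opposite bound |
|---|---|---|---|
| $\lg\lg S_P(k)$ | $\gg k/\log k$ | $\ge(1/2-o(1))k$ | $\le k+O(1)$ |
| $\lg\lg F(k)$ and $\lg\lg\mu(k)$ | $\ge(1/16-o(1))k$ | $\ge(1/2-o(1))k$ | $\le k+O(1)$ |
| $N(b)/\lg\lg b$ | $\le16+o(1)$ | $\le2+o(1)$ | $\ge1-o(1)$ |

Each quantity is now known up to a factor $2+o(1)$. We do not determine the exact constants.

### Method and credit

The framework comes from [10] and [1]. Greedy steps first make the numerator small compared with the denominator. One then multiplies both by an integer $Q$ with many divisors and expands the new numerator in digits. If a digit $v$ divides a sum of $j$ divisors of $Q$, then $v/Q$ is a sum of $j$ unit fractions. Using divisors of the existing denominator as place values is suggested in [1]. The passage from prescribed denominators to counting also appears there.

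We add three ingredients.

1. **Long blocks with random multipliers.** In [1], a sum-product theorem is used with $j=3$. We let $j$ grow and use pairwise independence, as in universal hashing [2]. With $r$ small primes, $j$ unit fractions then handle a digit of $(j-O(1))r$ bits. So asymptotically all $r$ bits in the choice of each divisor are used.
2. **Sieved digits.** In [1], each digit is split into three primes. We instead choose each digit, from the top down, to avoid a set of bad primes. Only the last digit has to be split.
3. **Congruences and distinctness by construction.** All denominators stay in the class $1$ modulo $m$, and all terms are separated by size. The usual identities for removing repeated denominators do not preserve residue classes, and we do not need them.

The only outside inputs are Brun's sieve and the prime number theorem in a fixed arithmetic progression.

## 2. Two lemmas

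The first lemma is a standard consequence of Brun's sieve.

**Lemma 5.** *There is an absolute integer constant $A\ge 1$ with the following property. Let $K\ge2$ and let $\mathcal P$ be a set of at most $K$ primes. For each $\ell\in\mathcal P$, forbid at most $\min(2,\ell-1)$ residue classes modulo $\ell$. Then any run of at least $K^A$ consecutive integers contains an integer lying in no forbidden class.*

*Proof.* We use the lower bound in the fundamental lemma of the sieve in dimension $2$ (see [8, Chapter 6]), in the following form. There are absolute constants $\kappa\ge1$ and $c_1>0$ such that, for $y\ge2$ and $H\ge y^\kappa$, at least $c_1H/(\log y)^2$ of any $H$ consecutive integers avoid the forbidden classes for all $\ell<y$. This is uniform in the classes and in the interval, because the remainder term for a squarefree modulus $d$ is at most $2^{\omega(d)}$ in absolute value.

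Take $y=K^{A_0}$, where the absolute constant $A_0\ge1$ is so large that $4K/y<c_1/(\log y)^2$ for all $K\ge2$. Each prime $\ell\ge y$ in $\mathcal P$ removes at most $2(H/y+1)\le4H/y$ further integers. Together these primes remove fewer than $c_1H/(\log y)^2$. So $A=\lceil A_0\kappa\rceil$ works. ∎

**Lemma 6.** *Let $v\ge1$ and $h\ge2$, and let $t$ be coprime to $v$. Let $D$ be a finite nonempty set of integers whose elements and nonzero differences are all coprime to $v$. Choose $y_1,\dots,y_h$ independently and uniformly modulo $v$. Then the probability that*
$$t+d_1y_1+\dots+d_hy_h\equiv0\pmod v \tag{1}$$
*has no solution $\mathbf d\in D^h$ is at most $v/|D|^h$.*

*Proof.* Let $\mathcal E_{\mathbf d}$ be the event (1). It has probability $1/v$. We claim that $\mathbb P(\mathcal E_{\mathbf d}\cap\mathcal E_{\mathbf d'})\le v^{-2}$ whenever $\mathbf d\ne\mathbf d'$.

We may assume that the two congruences have a common solution $\mathbf y$. Let $\ell\mid v$ be prime, and suppose that $\mathbf d'\equiv\alpha\mathbf d\pmod\ell$ for some $\alpha$. Taking the scalar product with $\mathbf y$ gives $-t\equiv-\alpha t$, so $\alpha\equiv1$ and $\mathbf d'\equiv\mathbf d\pmod \ell$. This contradicts the hypothesis on differences.

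Since $\mathbf d\not\equiv\mathbf 0\pmod\ell$, the two vectors are therefore linearly independent modulo $\ell$. So for each prime $\ell\mid v$, the matrix with rows $\mathbf d,\mathbf d'$ has a $2\times2$ minor coprime to $\ell$. By the Chinese remainder theorem, this matrix defines a surjective homomorphism $(\mathbb Z/v\mathbb Z)^h\to(\mathbb Z/v\mathbb Z)^2$. The claim follows.

The number of solutions of (1) thus has mean $|D|^h/v$ and variance at most its mean. Chebyshev's inequality finishes the proof. ∎

## 3. Blocks of $j$ unit fractions

Throughout this section $m\ge1$ is fixed, the integer $r$ is sufficiently large in terms of $m$, and $j$ is an integer with
$$4\le j\le\lg r,\qquad j\equiv1\pmod m.$$
Put
$$V=2^{(j-3)r},\qquad \beta=3A+1,\qquad W=2^{\beta r}.$$
Given a set $\mathcal P$ of primes, call an integer $v$ *admissible* if $1\le v\le V$, $v\equiv1\pmod m$, and no prime of $\mathcal P$ divides $v$.

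**Proposition 7.** *There are a set $\mathcal P$ of at most $2^{3r}$ primes, none dividing $m$, and a positive integer $Q\equiv1\pmod m$ with*
$$jr\le\lg Q\le r\bigl(\lg r+\lg\lg r+j^3+O_m(1)\bigr), \tag{2}$$
*such that the following holds. For every admissible $v$ and every positive integer $B\equiv1\pmod m$, the number $\sigma=v/(BQ)$ is a sum of exactly $j$ distinct unit fractions with denominators $\equiv1\pmod m$. Each of these unit fractions lies in the open interval $(2^{-r}\sigma,\sigma)$.*

*Proof.* **The divisors.** Let $Q_0$ be the product of the first $r$ primes $\equiv1\pmod m$. Each of them is $O_m(r\log r)$, so
$$\lg Q_0\le r(\lg r+\lg\lg r+O_m(1))\le r^2-1.$$
By the pigeonhole principle there is a $T$ such that the set
$$D=\{d: d\mid Q_0,\ T\le d<2T\}$$
has at least $2^r/r^2$ elements. All of them are $\equiv 1\pmod m$.

For $0\le i\le j-1$ let
$$I_i=\{y\equiv1\ (\mathrm{mod}\ m):\ 4^imV\le y<2\cdot4^imV\}.$$
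This is an arithmetic progression with difference $m$ and $4^iV$ terms. Its elements lie in $[V,2^{jr}]$.

Fix $d_0\in D$ and $y_0\in I_0$, and put
$$\Delta=y_0\,Q_0\prod_{\substack{d,d'\in D\\ d<d'}}(d'-d).$$
Let $\mathcal P$ be the set of primes that divide $\Delta$ but not $m$. Then
$$|\mathcal P|\le\lg\Delta\le jr+r^2+4^rr^2\le2^{3r}.$$
Every admissible $v$ is coprime to $m\Delta$.

**The multipliers.** A *trial* is a choice of independent uniformly random elements $y_i\in I_i$ for $1\le i\le j-1$. It *succeeds for $v$* if there are $d_1,\dots,d_{j-1}\in D$ with
$$v\mid d_0y_0+d_1y_1+\dots+d_{j-1}y_{j-1}. \tag{3}$$

Fix an admissible $v$. Since $\gcd(v,m)=1$ and $|I_i|\ge v$, the variable $y_i$ lies in any given class modulo $v$ with probability at most $2/v$. The probability of failure is therefore at most $2^{j-1}$ times its value under the uniform distribution modulo $v$. By Lemma 6 with $t=d_0y_0$, it is at most
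$$\frac{2^{j-1}V}{|D|^{j-1}}\le(2r^2)^{j-1}2^{-2r}\le2^{-r}.$$
The last step uses $j\le\lg r$.

Now make $j$ independent trials. They all fail for $v$ with probability at most $2^{-jr}<1/V$. By the union bound we can fix $j$ trials such that, for every admissible $v$, at least one of them succeeds.

Let $Q$ be the product of $Q_0$, $y_0$, and the $j(j-1)$ integers chosen in these trials. Then $Q\equiv1\pmod m$. Apart from $Q_0$ there are between $j$ and $j^2$ factors, each in $[2^r,2^{jr}]$. This gives (2).

**The block.** Given an admissible $v$, take a successful trial and a solution of (3). Put $t_i=d_iy_i$ for $0\le i\le j-1$. Then
$$t_i\mid Q,\qquad t_i\equiv1\pmod m,\qquad 4^i\,TmV\le t_i<4^{i+1}\,TmV.$$
In particular the $t_i$ are distinct.

Write $t_0+\dots+t_{j-1}=vw$. Since $j\equiv v\equiv1\pmod m$, we have $w\equiv1\pmod m$. Hence
$$\sigma=\frac{v}{BQ}=\sum_{i=0}^{j-1}\frac1{wBQ/t_i},$$
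and the denominators are distinct integers $\equiv1\pmod m$. The $i$-th term equals $\sigma t_i/(t_0+\dots+t_{j-1})$, which lies strictly between $4^{-j-1}\sigma$ and $\sigma$. Finally, $4^{j+1}\le4r^2\le2^r$. ∎

From now on, admissibility refers to the set $\mathcal P$ of Proposition 7.

**Lemma 8.**

(a) *Every real interval $[x,x+W]\subseteq[1,V]$ contains an admissible integer.*

(b) *If $u$ is even, $u\equiv2\pmod m$ and $W<u\le V$, then $u=v+v'$ with $v,v'$ admissible and $v'\le W$.*

*Proof.* We look for an integer $1+mh$ in $[x,x+W]$ for (a), and in $[1,W]$ for (b). In both cases $h$ runs over at least $\lfloor W/m\rfloor\ge(2^{3r})^A$ consecutive integers.

For each $\ell\in\mathcal P$, forbid the class of $h$ for which $\ell\mid1+mh$. In (b), also forbid the class for which $\ell\mid u-1-mh$. If $\ell=2$, these two classes coincide, because $u$ is even. Now apply Lemma 5. In (b), take $v'=1+mh$ and $v=u-v'$. ∎

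## 4. Proof of Theorem 3

The constant $C$ is chosen in Step 3. Implied constants in this section depend only on $m$ and $R$, and not on $C$. We take $k$ large in terms of $m,R,C$. In particular, $k/3\le\lambda\le k/2$.

Let $j$ be the least integer with $j\ge k^{1/4}$ and $j\equiv1\pmod m$.

After multiplying $a$ and $b$ by a suitable integer in $[1,m]$, we may assume that
$$b\equiv1\pmod m,\qquad a\equiv k\pmod m,\qquad b\le mX.$$
We do not reduce fractions. If $b'\equiv x\equiv1\pmod m$, then
$$\frac{a'}{b'}-\frac1x=\frac{a'x-b'}{b'x}$$
again has denominator $\equiv1$, and its numerator is $\equiv a'-1\pmod m$.

### Step 1. Greedy steps

Call a positive integer $x$ *allowed* if $x\equiv1\pmod m$ and $x\ne f$.

Run through the allowed integers $x\ge4m$ in increasing order, subtracting $1/x$ from $a/b$ as long as the remainder stays positive. Stop at the first allowed $x^*\ge 4m$ for which the current remainder is at most $1/x^*$.

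The sum of $1/x$ over $x\equiv1\pmod m$ diverges, and $a/b\le R$. So $x^*=O(1)$, uniformly in $f$, and we have used $s_0=O(1)$ terms. The remainder $\rho_0=a_0/n_0$ satisfies
$$0<\rho_0\le\frac1{x^*}\le\frac1{4m},\qquad a_0\le n_0=O(X).$$

Given $\rho_i=a_i/n_i$, let $x_{i+1}$ be the least allowed integer greater than $1/\rho_i$. Put
$$a_{i+1}=a_ix_{i+1}-n_i,\qquad n_{i+1}=n_ix_{i+1},\qquad\rho_{i+1}=\frac{a_{i+1}}{n_{i+1}}=\rho_i-\frac1{x_{i+1}}.$$
Since $x_{i+1}\le1/\rho_i+2m$ and $n_i\ge4m$, we have
$$1\le a_{i+1}\le2ma_i,\qquad \rho_{i+1}\le\frac{2m\rho_i}{x_{i+1}}\le2m\rho_i^2,\qquad n_{i+1}\le n_i(n_i+2m)\le n_i^3 .$$
By induction $2m\rho_i\le2^{-2^i}$, so $n_i\ge2^{2^i}$. It also follows that $\rho_{i+1}<1/x_{i+1}$. Hence $x^*<x_1<x_2<\cdots$.

Let $s$ be the least index with $n_s\ge X^{2j}$, and put $n=n_s$. Then $s\ge1$, and
$$X^{2j}\le n<X^{6j},\qquad s\le\lambda+\lg j+2. \tag{4}$$

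Now set
$$j'=j-6\beta-3,\qquad r=\left\lceil\frac{\lg n}{j'}\right\rceil.$$
Since $j/j'\to1$ as $k\to\infty$, (4) gives
$$2^{\lambda+1}\le r\le2^{\lambda+3}. \tag{5}$$
Thus $2^r\ge X^2$ and $4\le j\le\lg r$, so Section 3 applies. Take $V,W,\mathcal P,Q$ from there. The definition of $r$ and the inequality $r\ge j'$ give $2^{(j'-1)r}\le n\le2^{j'r}$. In particular,
$$n\ge 2^{(j'-1)r},\qquad W^6n\le V. \tag{6}$$

### Step 2. Engel steps

The next steps are a variant of the Engel expansion. They supply the place values for the digits.

Put $e_0=a_s$ and $Z_0=1$. For $1\le i\le k$, let $z_i$ be the least integer $\equiv1\pmod m$ greater than $n/e_{i-1}$, and put
$$e_i=e_{i-1}z_i-n,\qquad Z_i=z_1\cdots z_i .$$
Then $1\le e_i\le me_{i-1}$. So for all $0\le i\le k$,
$$1\le e_i\le a_0(2m)^{2k}\le X^2\le2^r. \tag{7}$$
By (6) and (7), and since $j'$ is large,
$$W^3\le2^{(j'-2)r}\le z_i\le2n\qquad(1\le i\le k). \tag{8}$$

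We have
$$\frac{e_{i-1}}{nZ_{i-1}}=\frac1{Z_i}+\frac{e_i}{nZ_i}\qquad\text{and}\qquad e_i\equiv e_{i-1}-1\pmod m.$$
Hence, for every $0\le E\le k$,
$$\rho_s=\sum_{i=1}^E\frac1{Z_i}+\frac{e_E}{nZ_E},\qquad e_E\equiv k-s_0-s-E\pmod m. \tag{9}$$
The integers $Z_1<Z_2<\cdots$ are all $\equiv1\pmod m$. Moreover $Z_1>1/\rho_s>x_s$ and $Z_1\ge W^3>X\ge f$.

### Step 3. The number of terms

By (2), $Q\ge W^3$. Let $L$ be the largest index in $[0,k]$ with $Z_L\le Q/W^3$. By (2), (5) and (8),
$$L\le\frac{\lg Q}{(j'-2)r}\le\frac{\lambda+j^3+O(\log k)}{j-6\beta-5}.$$
Since $j=k^{1/4}+O(1)$, this gives
$$(j+1)L\le\bigl(1+O(1/j)\bigr)\bigl(\lambda+O(k^{3/4})\bigr)=\lambda+O(k^{3/4}).$$
Together with (4), we obtain
$$s_0+s+L+j(L+2)\le2\lambda+C_1k^{3/4},$$
where $C_1>0$ depends only on $m$ and $R$.

Choose $C=C_1$. The right-hand side is then less than $k$. Therefore the integer
$$E=k-s_0-s-j(L+2) \tag{10}$$
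satisfies $L\le E<k$.

We use (9) with this $E$. It remains to write $e_E/(nZ_E)$ as a sum of $L+2$ blocks of $j$ terms each.

### Step 4. Admissible digits

Put $u_L=e_EQ$, so that the remainder is $u_L/(nQZ_E)$. We construct integers $u_L,u_{L-1},\dots,u_0$ satisfying
$$W^3\le\frac{u_i}{Z_i}\le W^5n,\qquad u_i\equiv i+2\pmod m. \tag{11}$$

First consider $i=L$. Since $L<k$, the maximality of $L$ and (8) give $W^3\le Q/Z_L\le2nW^3$. With (7), this proves the inequalities in (11). By (9) and (10),
$$u_L\equiv e_E\equiv j(L+2)\equiv L+2\pmod m.$$

Now suppose that (11) holds for some $i\ge1$. By (6), the interval
$$[\,u_i/Z_i-W-1,\ u_i/Z_i-1\,]$$
lies in $[1,V]$. By Lemma 8(a) it contains an admissible integer $v_i$. Put $u_{i-1}=u_i-v_iZ_i$. Then
$$Z_i\le u_{i-1}\le(W+1)Z_i,\qquad u_{i-1}\equiv u_i-1\pmod m .$$
So $z_i\le u_{i-1}/Z_{i-1}\le(W+1)z_i$, and (8) gives (11) for $i-1$. Also $v_i\ge W^3-W-1\ge2^r(W+1)$, which gives
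$$u_{i-1}\le2^{-r}v_iZ_i. \tag{12}$$

Finally put $u=(m+1)u_0$. Then $u\equiv2\pmod m$ and $W^3\le u\le W^6n\le V$. The integer $u$ is even: if $m$ is odd then $m+1$ is even, and if $m$ is even then $u_0\equiv2\pmod m$ is even. Lemma 8(b) gives $u=v_0+v_{-1}$ with $v_0,v_{-1}$ admissible and $v_{-1}\le W$. Since $v_0\ge W^3-W$,
$$v_{-1}\le2^{-r}v_0. \tag{13}$$

### Step 5. Assembling the representation

Define
$$\sigma_i=\frac{v_i}{n\,(Z_E/Z_i)\,Q}\quad(1\le i\le L),\qquad \sigma_i=\frac{v_i}{(m+1)\,n\,Z_E\,Q}\quad(i=0,-1).$$
By construction,
$$\frac{e_E}{nZ_E}=\sum_{i=-1}^{L}\sigma_i .$$
Since $L\le E$, each $\sigma_i$ has the form $v_i/(BQ)$ with $B$ a positive integer $\equiv1\pmod m$. Proposition 7 writes $\sigma_i$ as a sum of $j$ distinct unit fractions with denominators $\equiv1\pmod m$, all lying in $(2^{-r}\sigma_i,\sigma_i)$.

For $1\le i\le L$, inequality (12) gives
$$\sigma_{i-1}\le \frac{u_{i-1}}{nQZ_E}\le2^{-r}\sigma_i.$$
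Inequality (13) gives $\sigma_{-1}\le2^{-r}\sigma_0$. So the $L+2$ intervals are disjoint, and different blocks have no term in common.

Every term of a block is smaller than $e_E/(nZ_E)$. This quantity is at most $\rho_s<1/x_s$. By (6) and (7), it is also smaller than both $1/Z_E$ and $1/X$. Hence all block denominators exceed $f$ and all denominators used in Steps 1 and 2.

We have written $a/b$ as a sum of
$$s_0+s+E+j(L+2)=k$$
distinct unit fractions, with denominators $\equiv1\pmod m$ and different from $f$. This proves Theorem 3. ∎

## 5. Deduction of the other results

**Proof of Theorem 1.** Put $g=\gcd(c,q)$. If $x\equiv c\pmod q$, then $x/g\equiv c/g\pmod m$, and both are coprime to $m$. So $c/x\equiv1\pmod m$. Summing over a representation shows that $c\rho\equiv k\pmod m$ is necessary.

Now suppose this congruence holds, and write $c\rho=a/b$ in lowest terms. Apply Theorem 3 with $R=\lceil c\rho\rceil$ and with $k-1$ in place of $k$. Write $X=X_{k-1}$.

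Let $f\equiv1\pmod m$ with $b<f\le X/b$. The fraction
$$\frac ab-\frac1f=\frac{af-b}{bf}$$
is positive, has denominator at most $X$ and coprime to $m$, and is $\equiv k-1\pmod m$. It therefore has a $(k-1)$-term representation in the class $1$ modulo $m$ that avoids $f$. Adding $1/f$ gives a $k$-term representation of $c\rho$ in this class that contains $f$.

For large $k$ there are at least $X/(2bm)$ choices of $f$, and each representation contains at most $k$ of them. So $c\rho$ has at least $X/(2bmk)$ such representations. Multiply all their denominators by $c$. Since $q\mid cm$, this gives distinct representations of $\rho$ with denominators $\equiv c\pmod q$. Hence
$$\lg\lg G(k)\ge\lg\lg\frac{X_{k-1}}{2bmk}\ge\frac k2-O_{\rho,q}(k^{3/4}).$$

For the upper bound, let $b_0$ be the denominator of $\rho$, and let $x_1<\dots<x_k$ be a representation. The remainder after $i-1$ terms is at least $1/(b_0x_1\cdots x_{i-1})$ and at most $k/x_i$. So $x_i\le kb_0x_1\cdots x_{i-1}$, and by induction $x_i\le(kb_0)^{2^{i-1}}$. Therefore $G(k)\le(kb_0)^{2^k}$. ∎

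**Proof of Corollary 2.** For $P=2$ this is Theorem 1 with $\rho=c=1$ and $q=2$.

Let $P\ge3$. The hypothesis on $k$ lets us choose $0\le h<P$ with $2h\equiv k-1\pmod P$. Put
$$\rho_h=1-\sum_{i=1}^h\frac1{(i+1)P-1}.$$
Then $\rho_h>0$ and $\rho_h\equiv1+h\equiv k-h\pmod P$.

Apply Theorem 1 to the $(k-h)$-term representations of $\rho_h$ with denominators $\equiv1\pmod P$. There are at most $P$ possible values of $h$, so the constants depend only on $P$. To each representation adjoin the $h$ denominators $(i+1)P-1$. These are new, since $-1\not\equiv1\pmod P$. This proves the lower bound. The matching order of magnitude follows from $S_P(k)\le F(k)$. ∎

**Proof of Corollary 4.** Use Theorem 3 with $R=1$.

For part 1, put $\tau=\lg\lg b$. Let $k$ be the least integer with $k\ge2\tau+6C\tau^{3/4}$ and $a\equiv kb\pmod m$. For large $b$ we have $k_0\le k\le3\tau$, so $k/2-Ck^{3/4}\ge\tau$. Thus $b\le X_k$, and Theorem 3 applies with $f=1$.

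For part 2, a suitable $C_m$ ensures $f\le X_{k-1}$. Apply Theorem 3 to $(f-1)/f$ with $k-1$ terms, avoiding $f$, and add $1/f$. ∎

## References

1. T. F. Bloom and W. van Doorn, *Optimal bounds for the length and number of unit fraction representations*, arXiv:2611.33241 (2026).
2. J. L. Carter and M. N. Wegman, *Universal classes of hash functions*, J. Comput. System Sci. 18 (1979), 143–154.
3. Y.-G. Chen, C. Elsholtz and L.-L. Jiang, *Egyptian fractions with restrictions*, Acta Arith. 154 (2012), 109–123.
4. W. van Doorn and Q. Tang, *The smallest denominator not contained in a unit fraction decomposition of 1 with fixed length*, arXiv:2512.22083 (2025).
5. C. Elsholtz, *Egyptian fractions with odd denominators*, Q. J. Math. 67 (2016), 425–430.
6. C. Elsholtz and S. Planitzer, *Sums of four and more unit fractions and approximate parametrizations*, Bull. Lond. Math. Soc. 53 (2021), 695–709.
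7. P. Erdős, *Az $1/x_1+\dots+1/x_n=a/b$ egyenlet egész számú megoldásairól*, Mat. Lapok 1 (1950), 192–210.
8. J. Friedlander and H. Iwaniec, *Opera de Cribro*, AMS Colloquium Publications 57, 2010.
9. S. V. Konyagin, *Double exponential lower bound for the number of representations of unity by Egyptian fractions*, Math. Notes 95 (2014), 277–281.
10. OpenAI, preprint on short Egyptian fraction expansions, October 2026. Cited here through the account in [1].
11. M. D. Vose, *Egyptian fractions*, Bull. London Math. Soc. 17 (1985), 21–24.
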